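# Invariant densities for piecewise deterministic hard-sphere processes up to close packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider piecewise deterministic Markov processes whose boundary is formed by the collisions of $N$ hard spheres on a torus of side $L$. In every dimension $d\ge2$, and at every packing fraction below that of the densest packing, we prove that one connected component of the configuration space carries all but a fraction $e^{-cL\log L}$ of its volume. The stochastic semigroup of the process is asymptotically stable on this component, so its limit agrees with the Gibbs density up to the same error. We also prove that the process relaxes at most polynomially more slowly than the chain in which a sphere may be relocated anywhere. For packing fractions below $2^{-d-1}$ this gives convergence in polynomial time from bounded initial densities. The proofs rest on a rearrangement that carries one sphere through all the others. The results apply to molecular dynamics in a heat bath, to event-chain Monte Carlo and to the Metropolis algorithm.

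*Keywords:* stochastic semigroup, invariant density, asymptotic stability, transport equation, hard spheres, configuration space

*MSC:* 47D07, 60J25, 82C21, 52C17

## 1. Introduction

A piecewise deterministic Markov process (PDMP) follows a flow and jumps, either at a given rate or because it has reached the boundary of its state space [5]. Gwiżdż and Tyran-Kamińska [10] showed that the densities of such a process evolve under a substochastic semigroup on $L^1$. They described its generator and related its invariant densities to those of the jump chain. In applications one also needs to know that an invariant density attracts the other densities. General criteria such as [19] presuppose that the state space does not split into invariant pieces. For a process with boundary this is a geometric question, and it can be the main difficulty.

The basic example is the system of $N$ hard spheres of diameter one on a torus of side $L$. Molecular dynamics in a heat bath [2] and event-chain Monte Carlo [3] are PDMPs whose forced jumps are the collisions. Both are used to sample the Gibbs distribution, but neither can leave a connected component of the configuration space. Little is known about these components in the physical regime, where $L\to\infty$ and $N/L^d$ is fixed; see Diaconis [7, Section 4].

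Diaconis, Lebeau and Michel [8] proved connectedness for discs when $N/L$ is small, which forces the packing fraction to tend to zero. Ergodicity of the event-chain process was obtained in [17] under a diluteness condition. Connectedness cannot be expected at any fixed packing fraction. There are arbitrarily sparse packings in which no single disc can move [4, 13], and others that also resist collective motions [6]. Their effect on local algorithms is discussed in [12]. The known polynomial mixing bounds at fixed packing fraction in dimension $d\ge2$ [14, 11] concern a nonlocal chain, in which a sphere is removed and put back anywhere. The closest result we know at high packing fraction is Osada's theorem [18] that Brownian hard spheres in infinite volume have positive self-diffusion at every activity.

We show that jammed configurations are negligible in the whole range of packing fractions below close packing. One component has almost all the volume, and on it the semigroup is asymptotically stable (Theorems 2.1 and 2.2). In the same range, the spheres exchange places in polynomial time, and the process is at most polynomially slower than the nonlocal chain (Theorem 2.3). As far as we know, these statements are new even for small fixed packing fractions.

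The results are stated in Section 2. Section 3 contains the geometric tool: a travelling sphere pushes its neighbours radially away, and they return to their places after it has passed. The size of the push depends on the gaps in the configuration. This device, with the injectivity and Jacobian arguments for it, is adapted from the deformed translations that Richthammer [20] used to prove translation invariance of planar Gibbs measures. Section 4 contains the proofs of the main results. They also use tree-graph bounds [1], comparison along paths [9], weak Poincaré inequalities [21] and time-integrated dissipation as in [15]. Examples are given in Section 5, and the coupling estimate of [14] is recalled in Appendix A.

## 2. Main results

### 2.1. Preliminaries

Let $d\ge2$ and $\mathbb T=\mathbb R^d/L\mathbb Z^d$. We write $|p-q|$ for the distance on $\mathbb T$. If it is less than $L/2$, then $p-q$ denotes the shortest vector from $q$ to $p$. The configuration space of $n$ labelled spheres is
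$$\Omega_n=\{x\in\mathbb T^n: |x_i-x_j|>1\text{ for } i\ne j\}.$$
Let $Q_n$ be its volume, with $Q_0=1$, and let $\mu_n$ be the uniform probability measure on it. We write $\Omega=\Omega_N$ and $\mu=\mu_N$.

If $b$ is the volume of the unit ball, the packing fraction is $2^{-d}bN/L^d$. Close packing corresponds to $N/L^d=\rho_d$, where $\rho_d=\lim_{K\to\infty}K^{-d}n(K)$ and $n(K)$ is the largest number of points in $[0,K]^d$ with mutual distances at least one.

**Assumption 2.1.** A number $\rho\in(0,\rho_d)$ is fixed, $2\le N\le\rho L^d$, and $L\ge L_0$ for a sufficiently large $L_0=L_0(d,\rho)$.

The letters $c$ and $C$ denote positive constants that depend only on $d$ and $\rho$ and may change from line to line.

Let $\nu$ be either the standard Gaussian measure on $\mathbb R^{dN}$ or the uniform measure on the coordinate vectors $\pm e_1,\dots,\pm e_{dN}$. Let $V$ be its support, $E=\Omega\times V$ and $m=\mu\times\nu$. The process follows the flow $\phi_t(x,v)=(x+tv,v)$. At rate one, $v$ is replaced by an independent sample from $\nu$. A forced jump occurs when $x$ reaches $\partial\Omega$.

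Boundary points with two or more contacts lie in a finite union of submanifolds of codimension two. At the other boundary points there is an outward unit normal $\mathbf n(x)$. On the sets $\Gamma^\pm=\{(x,v):\pm v\cdot\mathbf n(x)>0\}$ we have the finite flux measures
$$m^\pm(dx,dv)=Q_N^{-1}|v\cdot\mathbf n(x)|\,\mathrm{area}(dx)\,\nu(dv).$$

**Assumption 2.2.** The transition kernel of the forced jumps changes only the velocity, transports $m^+$ onto $m^-$, and commutes with relabelling of the spheres.

Multiple and tangential collisions carry no flux. They have probability zero if the initial law is absolutely continuous, and the jump there may be defined arbitrarily.

The kernel induces a stochastic operator $H\colon L^1(\Gamma^+,m^+)\to L^1(\Gamma^-,m^-)$ with $H1=1$. With $\Pi f(x)=\int f(x,v)\,\nu(dv)$, the equation for the density is
$$\partial_tu+v\cdot\nabla_xu=\Pi u-u,\qquad \mathrm{Tr}^-u=H(\mathrm{Tr}^+u). \tag{2.1}$$

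We use the following result from [10, Theorems 2.5 and 2.8, Section 5.2]. The process induces a substochastic semigroup $\{P(t)\}_{t\ge0}$ on $L^1(E,m)$. Its generator acts as $f\mapsto -v\cdot\nabla_xf+\Pi f-f$ on every $f\in L^1$ for which $v\cdot\nabla_xf\in L^1$ and the traces are integrable and satisfy the boundary condition in (2.1).

Taking $f=1$ gives $P(t)1=1$. We call this constant the *Gibbs density*. Since it is strictly positive, the semigroup is stochastic and the process is almost everywhere non-explosive. By interpolation, $P(t)$ is a contraction semigroup on $L^2(E,m)$. The same holds for the semigroup $\{U(t)\}_{t\ge0}$ of the process without velocity resampling.

### 2.2. Asymptotic stability

Our first result concerns the configuration space alone.

**Theorem 2.1.** *Under Assumption 2.1, the set $\Omega$ has a connected component $\Omega^*$ with*
$$\mu(\Omega\setminus\Omega^*)\le e^{-cL\log L}.$$
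*There is a constant $A=A(d)$ such that $\Omega^*$ contains every configuration in which all distances are at least $1+A/L$.*

**Theorem 2.2.** *Under Assumptions 2.1 and 2.2, let $f_*=\mathbf 1_{\Omega^*\times V}/\mu(\Omega^*)$. Then $f_*$ is an invariant density, $\|f_*-1\|_1\le2e^{-cL\log L}$, and every density $f$ satisfies*
$$\lim_{t\to\infty}\|P(t)f-f_*\|_1=2\int_{(\Omega\setminus\Omega^*)\times V}f\,dm .$$
*In particular, $P(t)f\to f_*$ if $f$ is supported by configurations with all distances at least $1+A/L$.*

These theorems are proved in Sections 4.2 and 4.3. The threshold is sharp, since $\Omega$ is empty for large $L$ if $N/L^d$ stays above a number larger than $\rho_d$. The proofs need neither the value of $\rho_d$ nor any information about phase transitions.

*Remark.* Ergodic theorems for the deterministic hard-ball system, such as [22], can likewise hold only within a component. By Theorem 2.1, restricting to $\Omega^*$ discards a vanishing part of the phase space.

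### 2.3. Rate of convergence

Let $x^{i,y}$ be the configuration $x$ with $x_i$ replaced by $y$. The *relocation chain* chooses $i$ and $y\in\mathbb T$ uniformly, and moves to $x^{i,y}$ if this point is in $\Omega$. Its transition operator $W$ is a self-adjoint contraction on $L^2(\Omega,\mu)$. Put
$$\beta(k)=\sup_{|g|\le1}\Big\|W^kg-\int g\,d\mu\Big\|_2 .$$
Let $S$ be the orthogonal projection that averages a function over all relabellings of the spheres.

**Theorem 2.3.** *Under Assumptions 2.1 and 2.2 there are $c$ and $C$ such that, with*
$$\varepsilon(t)=L^C\big(t^{-c}+e^{-cL}\big),$$
*the following hold for all $t\ge1$ and all measurable $f$ with $|f|\le1$:*

(a) $\|P(t)f-SP(t)f\|_2\le\varepsilon(t)$;

(b) $\|P(t)f-\int f\,dm\|_2\le\beta(k)+k\varepsilon(t)$ *for every integer $k\ge1$.*

**Corollary 2.4.** *Suppose in addition that $2\rho b<1$, so that the packing fraction is below $2^{-d-1}$. Then every bounded density $f$ satisfies*
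$$\|P(t)f-1\|_1\le L^C\big(t^{-c}+e^{-cL}\big)\|f\|_\infty,\qquad t\ge1 .$$

The proofs are in Section 4.4. We do not optimize the exponents. We also do not claim polynomial convergence from exponentially concentrated initial densities, or that $\beta(k)$ decays quickly at high packing fraction.

*Remark.* Part (a) shows that spheres escape from their neighbours in polynomial time, however near $\rho$ is to $\rho_d$. Let $f$ be the indicator of $|x_1-x_2|\le R$. Then $Sf\le(2R+1)^d/(N-1)$ and $\langle P(t)f,f\rangle\le\|Sf\|_\infty^2+\varepsilon(t)$. Hence, in equilibrium, the expected number of pairs that are within distance $R$ at both times $0$ and $t$ is at most $(2R+1)^{2d}+N^2\varepsilon(t)$.

## 3. Rearrangement of packings

This section is deterministic, and we assume only that $L>20$. A *packing* is a finite set $X\subset\mathbb T$ with mutual distances greater than one. The *gap* between two of its points $p,q$ is $|p-q|-1$. We apply terms defined for packings to a configuration through its set of centres.

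### 3.1. The radial push

For a packing $X$, a point $y\in\mathbb T$ and $p\in X$, let
$$D_y(p)=\min\Big\{|p_1-y|+\sum_{l=1}^{k-1}\big(|p_{l+1}-p_l|-1\big)\Big\},$$
where the minimum is over sequences of distinct points $p_1,\dots,p_k=p$ of $X$. Since gaps are positive, for $p\neq q$ we have
$$D_y(p)\le|p-y|,\qquad |D_y(p)-D_y(q)|\le|p-q|-1,\qquad |D_y(p)-D_{y'}(p)|\le|y-y'|. \tag{3.1}$$
If the minimum is attained by a sequence of $k$ points, then
$$|p-y|\le D_y(p)+k-1. \tag{3.2}$$
Every $p$ has a *predecessor*. This is either $y$, with $D_y(p)=|p-y|$, or a point $q\in X$ with $D_y(p)=D_y(q)+|p-q|-1>D_y(q)$.

The *cluster* of $y$ is $C_y=\{p\in X:D_y(p)<2\}$. We call $X$ *loose* if $|p-y|\le L/4$ for all $y\in\mathbb T$ and all $p\in C_y$. We need three facts.

- (L1) A subset of a loose packing is loose, since removing points can only increase $D_y$.
- (L2) The union of two loose packings at distance at least $3$ is loose, since a sequence of cost less than $2$ has steps shorter than $3$.
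- (L3) If every cluster has at most $L/4-1$ points, then $X$ is loose, by (3.2).

Let $X$ be loose, $y\notin X$ and $\theta\in[0,1]$. Define
$$\Phi_{y,\theta}(p)=p+\theta\Big(1-\frac{D_y(p)}2\Big)\frac{p-y}{|p-y|}\quad\text{for }p\in C_y,\qquad \Phi_{y,\theta}(p)=p\quad\text{otherwise}.$$
By (3.1) and looseness, this point depends continuously on $(y,\theta)$.

**Lemma 3.1.** *Write $p'=\Phi_{y,\theta}(p)$. For distinct $p,q\in X$,*
$$|p'-q'|-1\ge\tfrac12\big(|p-q|-1\big),\qquad |p'-y|\ge|p-y| .$$
*If $\theta=1$, then $|p'-y|\ge1+\frac12|p-y|$.*

*Proof.* Let $a_p=\theta(1-D_y(p)/2)_+\le1$ be the displacement of $p$. Then $|p'-y|=|p-y|+a_p$. Together with $D_y(p)\le|p-y|$, this gives both claims about $|p'-y|$.

The claim about gaps is clear if $|p-q|\ge5$, or if neither point is in $C_y$. Otherwise both points lie within $L/4+5<L/2$ of $y$, and their distance stays below $7<L/2$. We may therefore compute in $\mathbb R^d$, with $y=0$. For $\hat p=p/|p|$ and $\hat q=q/|q|$ we have
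$$(p-q)\cdot(\hat p-\hat q)=(|p|+|q|)(1-\hat p\cdot\hat q)\ge0 .$$
Consequently,
$$|p'-q'|\ge|p-q+a_p(\hat p-\hat q)|-|a_p-a_q|\ge|p-q|-|a_p-a_q| .$$
By (3.1), $|a_p-a_q|\le\frac12(|p-q|-1)$. ∎

**Lemma 3.2.** *Suppose that $x$ and $x^{i,y}$ belong to $\Omega$ and that $X=\{x_j:j\ne i\}$ is loose. Then $x$ and $x^{i,y}$ are joined by a path in $\Omega$.*

*Proof.* Place sphere $i$ at a point $w$, and each other sphere at $\Phi_{w,\theta}(x_j)$, where the push is always computed from the original packing $X$. Vary $(w,\theta)$ in three stages.

1. Keep $w=x_i$ and increase $\theta$ from $0$ to $1$.
2. Keep $\theta=1$ and move $w$ from $x_i$ to $y$ along a curve avoiding $X$. Such a curve exists because $d\ge2$.
3. Keep $w=y$ and decrease $\theta$ to $0$.

By Lemma 3.1, the path stays in $\Omega$. ∎

### 3.2. Connecting two configurations

By comparing volumes, a packing has at most $M=\lceil 7\cdot2^dL^{d-1}/b\rceil$ points in a coordinate slab of width $6$. *Vacancies* of a packing are points at distance at least $5$ from the packing and from each other. We call a configuration *good* if it is loose and has $2M+1$ vacancies.

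**Theorem 3.3.** *All good configurations in $\Omega$ lie in one connected component. There is $A=A(d)$ such that, if $L\ge A$, every configuration with all distances at least $1+A/L$ can be joined to a good one.*

*Proof.* Let $Z$ be a loose packing with more than $N$ points, and consider the configurations whose centres lie in $Z$. By (L1) and Lemma 3.2, any sphere can be moved to any unoccupied point of $Z$. There is always an unoccupied point, so the spheres can be brought to prescribed points one after another. Thus all these configurations lie in one component, which we denote by $[Z]$. If two such packings have more than $N$ points in common, they determine the same component.

Now take two good configurations and add $2M+1$ vacancies to each. By (L2) we obtain loose packings $X$ and $Y$, each with $N+2M+1$ points. We show that $[X]=[Y]$.

Let $X[s,s')$ be the set of points of $X$ with first coordinate in $[s,s')$; it is empty if $s\ge s'$. The function $s\mapsto\#Y[0,s)-\#X[0,s)$ vanishes at $0$ and at $L$. After moving the origin to a point where it is minimal, we have
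$$\#Y[0,s)\ge\#X[0,s),\qquad 0\le s\le L. \tag{3.3}$$
For $0\le s\le L$ put
$$Z_s=Y[0,s)\cup X[s+5,L-5).$$
This is a loose packing by (L1) and (L2). If $s\le s'\le s+1$, then both $Z_s$ and $Z_{s'}$ contain $Y[0,s)\cup X[s+6,L-5)$. By (3.3), this set has at least $\#X-2M=N+1$ points. Hence $[Z_s]$ does not depend on $s$. Since $Z_0\subset X$ and $Z_L=Y$, we get $[X]=[Y]$.

For the second claim, put $\epsilon=A/L\le1$. Take the first coordinates of the centres in $[0,L)$, and multiply them by a factor that decreases from $1$ to $1-\epsilon/3$. All distances remain at least $(1+\epsilon)(1-\epsilon/3)\ge1+\epsilon/3$.

In the final configuration, (3.2) gives $|p-y|<2+6L/A$ for $p\in C_y$. It is therefore loose if $A\ge48$. It also has an empty slab of width $A/3$, which contains at least $(A/15-2)\lfloor L/5\rfloor^{d-1}$ vacancies. This exceeds $2M+1$ if $A$ is large in terms of $d$. ∎

### 3.3. Distortion of volume

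For a loose configuration $\xi$, let $\Phi_{y,\theta}(\xi)$ be the configuration obtained by pushing all its centres.

**Lemma 3.4.** *Fix $y$, $\theta$ and $\ell$. Let $\mathcal A$ be the set of loose $\xi\in\Omega_n$ with no centre at $y$ and with $\#C_y\le\ell$. For every Borel function $F\ge0$,*
$$\int_{\mathcal A}F(\Phi_{y,\theta}(\xi))\,d\xi\le2^\ell\int_{\mathbb T^n}F(\xi)\,d\xi .$$

*Proof.* We first show that $\Phi_{y,\theta}$ is injective on $\mathcal A$. Suppose that $\xi$ and $\tilde\xi$ have the same image. Let $u_j=\min(D_y(\xi_j),2)$, and define $\tilde u_j$ in the same way from $\tilde\xi$. Both $\xi_j$ and $\tilde\xi_j$ are recovered from their common image by moving towards $y$, so
$$|\xi_j-\tilde\xi_j|\le\tfrac12|u_j-\tilde u_j| .$$

If $u\ne\tilde u$, choose among the indices with $u_j\ne\tilde u_j$ one that minimizes $\min(u_j,\tilde u_j)$. By symmetry we may assume $u_j<\tilde u_j$. The predecessor of $\xi_j$ is either $y$ or a centre $\xi_k$ with $u_k<u_j$. In the second case minimality gives $\tilde u_k=u_k$, and hence $\tilde\xi_k=\xi_k$. In either case, reaching $\tilde\xi_j$ from this same point shows that
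$$\tilde u_j\le u_j+|\xi_j-\tilde\xi_j|\le u_j+\tfrac12(\tilde u_j-u_j),$$
a contradiction. Thus $u=\tilde u$ and $\xi=\tilde\xi$.

Divide $\mathcal A$ into finitely many Borel sets, according to the labels in $C_y$ and a choice of their predecessors. On each set, $\Phi_{y,\theta}$ coincides with a smooth map whose $j$th component depends only on $\xi_j$ and its successive predecessors. The derivative of this map is block triangular.

The diagonal block of a centre outside $C_y$ is the identity. For a centre $p\in C_y$ it is, with $y=0$, the derivative of $p\mapsto p+a(p)\hat p$, where $a(p)\ge0$ and $|\nabla a(p)|\le\frac12$. Its determinant is
$$(1+\hat p\cdot\nabla a)\Big(1+\frac{a}{|p|}\Big)^{d-1}\ge\frac12 .$$
The change of variables formula and injectivity now give the claim. ∎

## 4. Proofs of main results

Assumption 2.1 is in force throughout this section.

### 4.1. Estimates for the equilibrium measure

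The first lemma is the only place where $\rho<\rho_d$ is used directly.

**Lemma 4.1.** *Let $0\le n\le\rho L^d$. Then $Q_n>0$, and with $\mu_n$-probability at least $1-e^{-cL^d}$ a configuration has at least $cL^d$ vacancies.*

*Proof.* Choose $\rho'\in(\rho,\rho_d)$. For a large integer $K$, a slight dilation of an optimal packing of a cube of side $K-26$ gives a set $\Lambda\subset(12,K-12)^d$ of at least $\rho'(K+1)^d$ points with mutual distances greater than one. Choose $\eta\in(0,1)$ so that these properties persist when each point moves by less than $\eta$.

For $L\ge K^2$, divide $\mathbb T$ into equal cubes of side $K'\in[K,K+1]$. Placing a copy of $\Lambda$ in every cube shows that $Q_n>0$.

Call a cube *light* if it contains at most $\rho'K'^d$ centres. In every configuration, the proportion of light cubes is at least $1-\rho/\rho'$. Call a cube *cleared* if all its centres are farther than $12$ from its boundary.

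Condition on the cube in which each labelled centre lies, and consider a light cube containing $j$ centres. Given also the positions of all other centres, these $j$ centres are uniformly distributed on their admissible positions. The admissible positions include the product of the $\eta$-balls around $j$ points of $\Lambda$. The cube is therefore cleared with conditional probability at least
$$p_0=\big(b\eta^d/(K+1)^d\big)^{\#\Lambda}.$$
Hence the number of cleared cubes dominates a binomial variable with at least $cL^d$ trials and success probability $p_0$. It is at least $cL^d$ outside an event of probability $e^{-cL^d}$. In each cleared cube, the point $(6,\dots,6)$ relative to its corner is a vacancy. ∎

The ratio $Q_{n+1}/Q_n$ is the mean volume available to one more centre. The unit balls around the vacancies are disjoint and available, so
$$Q_{n+1}\ge cL^dQ_n,\qquad 0\le n\le\rho L^d. \tag{4.1}$$
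The joint density of $k$ given centres under $\mu_n$ is at most $Q_{n-k}/Q_n\le(cL^d)^{-k}$. Thus there is $z=z(d,\rho)$ such that, for $n\le\rho L^d$ and $F\ge0$,
$$\int\sum_{i_1,\dots,i_k\text{ distinct}}F(x_{i_1},\dots,x_{i_k})\,\mu_n(dx)\le z^k\int_{\mathbb T^k}F . \tag{4.2}$$
Let $\sigma$ be the area of a sphere of radius $4$ in $\mathbb R^d$.

**Lemma 4.2.** *For $n\le\rho L^d$ and $\ell\ge1$,*
$$\mu_n(\#C_y>\ell\text{ for some }y\in\mathbb T)\le CL^de^{-c\ell}.$$

*Proof.* There is a set of at most $CL^d$ points that comes within distance one of every point of $\mathbb T$. By (3.1), it suffices to find $a=a(d,\rho)>0$ such that, for each fixed $y$, the size of $J=\{p:D_y(p)<3\}$ satisfies $\mathbb E(1+a)^{\#J}\le2$.

Joining each point of $J$ to a predecessor gives a tree rooted at $y$. Give an edge from the root the cost $|p-y|$, and any other edge the cost $|p-q|-1$. Every path from the root then has cost less than $3$.

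We have $(1+a)^{\#J}=\sum_{J'\subset J}a^{\#J'}$. Each $J'$ spans a rooted subtree whose leaves belong to $J'$. Grouping the terms by this subtree, we obtain, for $a\le1$,
$$(1+a)^{\#J}\le\sum_{\mathcal T}a^{\#\text{leaves}}\,2^{\#\text{inner vertices}} .$$
Here the root is counted neither as a leaf nor as an inner vertex. The sum is over all trees rooted at $y$ whose other vertices are distinct centres and whose paths from the root have cost less than $3$.

Order the children of each vertex, and compensate with a factor $1/l!$ at a vertex with $l$ children. Then apply (4.2) to each ordered tree shape. The positions of a child with edge cost in $ds$ have volume at most $\sigma\,ds$.

Put $\zeta=z\sigma$, and define
$$F_0=0,\qquad F_{k+1}(t)=a+2\Big[\exp\Big(\zeta\int_0^tF_k(s)\,ds\Big)-1\Big].$$
By induction, $F_k(t)$ bounds the integrated weight of a non-root vertex and its descendants, when they form at most $k$ generations and the cost still available is $t$. Therefore
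$$\mathbb E(1+a)^{\#J}\le\sup_k\exp\Big(\zeta\int_0^3F_k(s)\,ds\Big).$$

Take $a=e^{-12\zeta}$. If $F_k(t)\le ae^{4\zeta t}$ on $[0,3]$, then
$$u:=\zeta\int_0^tF_k(s)\,ds\le\frac a4\big(e^{4\zeta t}-1\big)\le\frac14 .$$
It follows that $F_{k+1}(t)\le a+4u\le ae^{4\zeta t}$. So this bound holds for all $k$, and $\mathbb E(1+a)^{\#J}\le e^{1/4}$. ∎

### 4.2. Proof of Theorem 2.1

Let $k=\lfloor L/4\rfloor-1$. By (3.2), a configuration that is not loose contains a sequence of $k$ distinct centres whose consecutive gaps add up to less than $2$. By (4.2), this has probability at most
$$z^kL^d\,\frac{(2\sigma)^{k-1}}{(k-1)!}\le e^{-cL\log L}.$$
Since $M\le CL^{d-1}$, Lemma 4.1 shows that there are $2M+1$ vacancies outside an event of probability $e^{-cL^d}$. Thus a configuration is good with probability at least $1-e^{-cL\log L}$. Both assertions now follow from Theorem 3.3, with $\Omega^*$ the component of the good configurations. ∎

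### 4.3. Proof of Theorem 2.2

For a function $g$ on $\Omega$ define
$$\mathcal E(g)=\int_0^1\!\int_V\!\int_\Omega\mathbf 1\{x+[0,s]v\subset\Omega\}\,|g(x+sv)-g(x)|^2\,\mu(dx)\,\nu(dv)\,ds .$$
This form involves only segments without collisions, so no regularity of $\partial\Omega$ enters the estimates below.

**Lemma 4.3.** *For $f\in L^2(E,m)$ put $f_t=P(t)f$, $g_t=\Pi f_t$ and $h_t=f_t-g_t$. Then*
$$\int_0^\infty\big(\|h_t\|_2^2+\mathcal E(g_t)\big)\,dt\le19\|f\|_2^2 .$$

*Proof.* Conditioning on the last resampling time shows that $P$ is the perturbation of $U$ by the bounded operator $\Pi-I$. Thus
$$f_{t+s}=U(s)f_t-\int_0^sU(s-r)h_{t+r}\,dr. \tag{4.3}$$
Since $U$ is a contraction semigroup on $L^2$, we have $\frac d{dt}\|f_t\|_2^2\le-2\|h_t\|_2^2$ for $f$ in the domain of the $L^2$ generator. By density, $\int_0^\infty\|h_t\|_2^2\,dt\le\frac12\|f\|_2^2$ for all $f\in L^2$.

Fix $s\le\frac12$ and put $\Delta_t=g_{t+s}-U(s)g_t$. By (4.3),
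$$\|\Delta_t\|_2\le\|h_t\|_2+\|h_{t+s}\|_2+\int_0^s\|h_{t+r}\|_2\,dr ,$$
and hence $\int_0^\infty\|\Delta_t\|_2^2\,dt\le\frac92\|f\|_2^2$.

For almost every $(w,v)$ with $w+[-s,s]v\subset\Omega$, we have $U(s)g_t(w,\pm v)=g_t(w\mp sv)$. At such points,
$$g_t(w+sv)-g_t(w-sv)=\Delta_t(w,v)-\Delta_t(w,-v).$$
As $\nu$ is symmetric, the square of the right-hand side has integral at most $18\|f\|_2^2$ over $(t,w,v)$. Substitute $x=w-sv$ and integrate over $2s\in[0,1]$. ∎

For $0<r\le1$, let $\Omega^r$ be the set of configurations with all gaps greater than $r$.

**Lemma 4.4.** *For every bounded $g$ and every $r\in(0,1]$ there is a smooth function $\bar g$ on $\mathbb T^N$ with*
$$\int_{\Omega^r}\big(|g-\bar g|^2+|\nabla\bar g|^2\big)\,d\mu\le(N/r)^C\,\mathcal E(g).$$

*Proof.* Put $\delta=r/(20\sqrt{dN})$. Let $\kappa$ be the law of $sv$, where $s$ is uniform on $[0,2\delta]$ and $v$ has law $\nu$, restricted to the event $|v|\le4\sqrt{dN}$. The Euclidean ball of radius $r/2$ around a point of $\Omega^r$ lies in $\Omega$. Therefore, for $u\in[-\delta,\delta]^{dN}$,
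$$\int_{\Omega^r}\!\int|g(x+u+w)-g(x+u)|^2\,\kappa(dw)\,\mu(dx)\le\frac{\mathcal E(g)}{2\delta}. \tag{4.4}$$

Suppose that $u,u'\in[-\delta,\delta]^{dN}$ differ in one coordinate, by at most $\delta$. Then the translates of $\kappa$ by $u$ and $u'$ have a common part of mass at least $1/(5dN)$. For the coordinate velocities the common mass is at least $3/(4dN)$. In the Gaussian case, for each $s\ge\delta$ the two normal laws have common mass greater than $0.6$, and the restriction removes at most $1/16$ from each.

Comparing $g(x+u)$ and $g(x+u')$ through this common part and using (4.4), we get
$$\int_{\Omega^r}|g(x+u)-g(x+u')|^2\,\mu(dx)\le10\,dN\,\delta^{-1}\mathcal E(g).$$
Changing one coordinate at a time gives
$$\int_{\Omega^r}|g(x+u)-g(x)|^2\,\mu(dx)\le10(dN)^3\delta^{-1}\mathcal E(g),\qquad u\in[-\delta,\delta]^{dN}. \tag{4.5}$$

Extend $g$ by zero, and let $\bar g(x)=\int g(x+u)\chi(u)\,du$. Here $\chi$ is a smooth product probability density supported in $[-\delta,\delta]^{dN}$, with $\|\partial_k\chi\|_1\le C/\delta$. Then
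$$\bar g(x)-g(x)=\int\big(g(x+u)-g(x)\big)\chi(u)\,du,\qquad \partial_k\bar g(x)=-\int\big(g(x+u)-g(x)\big)\partial_k\chi(u)\,du .$$
The claim follows from (4.5) and Minkowski's inequality. ∎

*Proof of Theorem 2.2.* The position moves continuously and almost surely meets $\partial\Omega$ only at points with a single contact. Near such a point $\Omega$ is connected. Hence the process never changes component. Since $P(t)1=1$, the density $f_*$ is invariant. Moreover, $\|f_*-1\|_1=2\mu(\Omega\setminus\Omega^*)$.

Let $f$ be bounded, supported in $\Omega^*\times V$, and of integral zero. By Lemma 4.3 there are times $t_n$ with $\|h_{t_n}\|_2\to0$ and $\mathcal E(g_{t_n})\to0$.

Every small closed ball in $\Omega^*$ lies in some $\Omega^r$. By Lemma 4.4 and the Poincaré inequality on the ball, $g_{t_n}$ minus its mean over the ball tends to zero in $L^2$ of the ball. Pass to a subsequence along which the means over one fixed ball converge. Chains of overlapping balls show that $g_{t_n}$ converges to this constant locally on $\Omega^*$. By boundedness it converges in $L^2(\Omega^*)$, and conservation of mass forces the constant to be zero.

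Thus $\|f_{t_n}\|_2\to0$, and contractivity gives $P(t)f\to0$. By linearity and density, $P(t)f\to(\int f\,dm)f_*$ in $L^1$ for every $f\in L^1$ supported in $\Omega^*\times V$. For a general density, the part outside $\Omega^*\times V$ stays outside and keeps its mass. This gives the stated limit. ∎

### 4.4. Proofs of Theorem 2.3 and Corollary 2.4

We need a quantitative version of Lemma 3.2. Put
$$I_i(g)=L^{-d}\int_\Omega\!\int_{\mathbb T}\mathbf 1\{x^{i,y}\in\Omega\}\,|g(x^{i,y})-g(x)|^2\,dy\,\mu(dx).$$

**Lemma 4.5.** *If $|g|\le1$ and $\ell$ is an integer with $1\le\ell\le L/4-1$, then*
$$I_i(g)\le L^C\big(e^{C\ell}\mathcal E(g)+e^{-c\ell}\big).$$

*Proof.* Take $i=N$, and write the two configurations as $(\xi,y_0)$ and $(\xi,y_1)$. The integral is taken with respect to
$$\mathbb M=Q_N^{-1}L^{-d}\,d\xi\,dy_0\,dy_1 ,$$
restricted to the set where both configurations are in $\Omega$. The marginals of $(\xi,y_0)$ and $(\xi,y_1)$ are at most $\mu$. By (4.1), $\mathbb M$ is at most $C$ times the joint law of $\xi\sim\mu_{N-1}$ and two independent uniform points.

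Let $r=2^{-\ell}$. Let $\mathcal G$ be the set on which the following three conditions hold.

1. Both configurations are in $\Omega^{2r}$.
2. The shortest segment from $y_0$ to $y_1$ stays farther than $2r$ from all centres of $\xi$.
3. Every cluster of $\xi$ has at most $\ell$ points.

The first condition fails on a set of measure at most $CL^dr$, by (4.2). For the second, fix $\xi$ and $y_1-y_0$. The segment is then uniformly translated, and its $2r$-neighbourhood has volume at most $CLr$. So the second condition fails on a set of measure at most $CNL^{1-d}r$. Lemma 4.2 applies to the third. Altogether, the complement of $\mathcal G$ contributes at most $CL^de^{-c\ell}$ to $I_N(g)$.

On $\mathcal G$ the configuration $\xi$ is loose, by (L3). Let
$$\gamma(s)=\big(\Phi_{w(s),\theta(s)}(\xi),\,w(s)\big),\qquad 0\le s\le3,$$
be the path from Lemma 3.2. We take $w$ and $\theta$ affine in each stage, with $w$ following the segment. By Lemma 3.1 the path lies in $\Omega^r$. By (3.1) and the second condition, its speed is at most $C\sqrt N L/r$. For the function $\bar g$ of Lemma 4.4 we obtain
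$$|\bar g(\xi,y_1)-\bar g(\xi,y_0)|^2\le CNL^2r^{-2}\int_0^3\big(\mathbf 1_{\Omega^r}|\nabla\bar g|^2\big)(\gamma(s))\,ds .$$

Fix $s$, and integrate first in $\xi$ using Lemma 3.4. Then integrate in $y_0$ with $y_1-y_0$ fixed, noting that $w(s)$ is a translate of $y_0$. This gives
$$\int_{\mathcal G}\big(\mathbf 1_{\Omega^r}|\nabla\bar g|^2\big)(\gamma(s))\,d\mathbb M\le2^\ell\int_{\Omega^r}|\nabla\bar g|^2\,d\mu .$$
Hence the contribution of $\mathcal G$ to $I_N(g)$ is at most
$$6\int_{\Omega^r}|g-\bar g|^2\,d\mu+CNL^2r^{-2}2^\ell\int_{\Omega^r}|\nabla\bar g|^2\,d\mu .$$
By Lemma 4.4, this is at most $L^Ce^{C\ell}\mathcal E(g)$. ∎

*Proof of Theorem 2.3.* By Lemma 4.3 there is $\tau\in[0,t]$ with $\|h_\tau\|_2^2+\mathcal E(g_\tau)\le20/t$. Put $g=g_\tau$, so that $|g|\le1$. With $C$ as in Lemma 4.5, choose
$$\ell=\min\Big\{1+\Big\lfloor\frac{\log t}{2C}\Big\rfloor,\ \Big\lfloor\frac L4\Big\rfloor-1\Big\}.$$
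After changing the constants, that lemma gives
$$\max_iI_i(g)\le L^C\big(t^{-c}+e^{-cL}\big). \tag{4.6}$$

(a) Let $x^{ij}$ be $x$ with the centres $i$ and $j$ exchanged. If $(x,y)\in\Omega_{N+1}$, we pass from $x$ to $x^{ij}$ by three relocations: $i$ to $y$, then $j$ to $x_i$, then $i$ to $x_j$. At each step, the current configuration together with the target point is a permutation of the $N+1$ points $(x,y)$. Therefore
$$\int_\Omega|g(x^{ij})-g(x)|^2\;L^{-d}\,\mathrm{vol}\{y:(x,y)\in\Omega_{N+1}\}\,\mu(dx)\le9\max_kI_k(g).$$
Lemma 4.1 bounds the volume from below, and we get
$$\int_\Omega|g(x^{ij})-g(x)|^2\,\mu(dx)\le C\max_kI_k(g)+4e^{-cL^d}.$$

Every permutation is a product of at most $N$ transpositions. By (4.6), it follows that $\|g-Sg\|_2\le L^C(t^{-c}+e^{-cL})$. Since $S$ commutes with the semigroup,
$$\|(I-S)P(t)f\|_2\le\|(I-S)f_\tau\|_2\le\|h_\tau\|_2+\|g-Sg\|_2 .$$
This proves (a).

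(b) By Jensen's inequality, $\|g-Wg\|_2^2\le\max_iI_i(g)$. Also $\int g\,d\mu=\int f\,dm$ and $\|g-W^kg\|_2\le k\|g-Wg\|_2$. Hence
$$\Big\|P(t)f-\int f\,dm\Big\|_2\le\Big\|f_\tau-\int f\,dm\Big\|_2\le\|h_\tau\|_2+k\|g-Wg\|_2+\beta(k).$$
Now (b) follows from (4.6). ∎

*Proof of Corollary 2.4.* Apply Theorem 2.3(b) to $f/\|f\|_\infty$ with $k=\lceil NL\rceil$. By Lemma A.1, $\beta(k)\le2Ne^{-cL}$. Finally, $\|\cdot\|_1\le\|\cdot\|_2$. ∎

## 5. Examples

At a contact between spheres $i$ and $j$ we have
$$v\cdot\mathbf n(x)=2^{-1/2}\,(v_i-v_j)\cdot(x_j-x_i).$$
A map of the velocities that preserves $\nu$ and reverses the sign of this quantity transports $m^+$ onto $m^-$.

### 5.1. Molecular dynamics in a heat bath

Let $\nu$ be Gaussian and let the collisions be elastic, $v\mapsto v-2(v\cdot\mathbf n)\mathbf n$. This is Newtonian motion in which all velocities are resampled from the Maxwellian at Poisson times, a version of Andersen's thermostat [2]. Equation (2.1) is then a linear Boltzmann equation in $\Omega$ with specular reflection. Assumption 2.2 holds, so all results of Section 2 apply.

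### 5.2. Event-chain Monte Carlo

Let $\nu$ be uniform on the coordinate vectors, and let a collision exchange $v_i$ and $v_j$. One sphere moves parallel to an axis until it meets another, which then continues in the same direction. This is the straight event-chain process [3, 17], with exponential chain lengths and both orientations of each axis. The exchange preserves $\nu$ and reverses $v\cdot\mathbf n$, so all results of Section 2 apply again.

In particular, start the process from a small, absolutely continuous perturbation of a lattice whose gaps are bounded below independently of $L$. By Theorem 2.2, its law converges to a limit within total variation distance $e^{-cL\log L}$ of the Gibbs distribution.

### 5.3. The Metropolis algorithm

Fix $\lambda\in(0,1]$. At rate one, a uniformly chosen sphere attempts a displacement that is uniform in $[-\lambda,\lambda]^d$. The attempt is accepted if it creates no overlap [16]. This pure jump process has a stochastic semigroup $\{P_{\mathrm M}(t)\}_{t\ge0}$ on $L^1(\Omega,\mu)$, which is self-adjoint on $L^2(\Omega,\mu)$.

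**Corollary 5.1.** *Under Assumption 2.1, Theorem 2.3 and Corollary 2.4 hold for $P_{\mathrm M}$, with $\mu$ in place of $m$ and with constants that also depend on $\lambda$. Every density $f$ supported in $\Omega^*$ satisfies*
$$\lim_{t\to\infty}\|P_{\mathrm M}(t)f-1\|_1\le2e^{-cL\log L}.$$

*Proof.* Let $\mathcal E_{\mathrm M}(g)$ be the mean of $|g(x')-g(x)|^2$, where $x$ has law $\mu$ and $x'$ is the state after one attempt. For $g_t=P_{\mathrm M}(t)f$ we have $\frac d{dt}\|g_t\|_2^2=-\mathcal E_{\mathrm M}(g_t)$. This replaces Lemma 4.3, with $h_t=0$.

In the proof of Lemma 4.4, take $\delta=\lambda r/(20\sqrt{dN})$. Let $\kappa$ be the law of a displacement of a uniformly chosen sphere, uniform in $[-2\delta,2\delta]^d$. Then (4.4) holds with right-hand side $(\lambda/2\delta)^d\mathcal E_{\mathrm M}(g)$, and the two translates of $\kappa$ have common mass at least $3/(4N)$. Hence Lemma 4.4 holds for $\mathcal E_{\mathrm M}$, and Section 4.4 applies without change.

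By the spectral theorem, $P_{\mathrm M}(t)$ converges strongly to the conditional expectation with respect to the invariant sets. The indicator of an invariant set has $\mathcal E_{\mathrm M}=0$, so by Lemma 4.4 it is almost everywhere constant on $\Omega^*$. The limit of $P_{\mathrm M}(t)f$ is therefore the uniform density on a set containing $\Omega^*$. The bound follows from Theorem 2.1. ∎

## Appendix A. The relocation chain at low packing fraction

The following estimate and its coupling proof are due to Kannan, Mahoney and Montenegro [14]. We include the argument in the form needed above.

**Lemma A.1.** *If $N\le\rho L^d$ and $2\rho b<1$, then $\beta(k)\le2N\exp\big(-(1-2\rho b)k/N\big)$.*

*Proof.* Extend the chain to all of $\mathbb T^N$ by accepting a proposed position when it is farther than one from the other $N-1$ centres. Let $x$ and $x'$ differ only in the $j$th centre, and let $B$ and $B'$ be the closed unit balls around $x_j$ and $x_j'$. Choose the same index $i$ in both copies.

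If $i=j$, use the same proposal. The copies coalesce with probability at least $1-\rho b$, and otherwise neither moves.

If $i\ne j$, propose $y$ in the first copy. In the second, propose $x_j+x_j'-y$ if $y\in B\triangle B'$, and $y$ otherwise. The second proposal is also uniform. For $y\notin B\triangle B'$ the two copies make the same move, and for $y\in B\setminus B'$ both reject. So one new disagreement can arise only if $y\in B'\setminus B$, which has probability at most $b/L^d\le\rho b/N$.

The expected number of disagreements after one step is thus at most $1-(1-2\rho b)/N$. Consequently, $W$ multiplies Lipschitz constants for the Hamming distance by at most this factor. A function with $|g|\le1$, extended by zero, has Lipschitz constant at most $2$, and the Hamming diameter is $N$. The oscillation of $W^kg$ therefore satisfies the stated bound. Since $\int W^kg\,d\mu=\int g\,d\mu$, so does $\beta(k)$. ∎

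## References

[1] M. Aizenman, C. M. Newman, Tree graph inequalities and critical behavior in percolation models, *J. Stat. Phys.* 36 (1984) 107–143.

[2] H. C. Andersen, Molecular dynamics simulations at constant pressure and/or temperature, *J. Chem. Phys.* 72 (1980) 2384–2393.

[3] E. P. Bernard, W. Krauth, D. B. Wilson, Event-chain Monte Carlo algorithms for hard-sphere systems, *Phys. Rev. E* 80 (2009) 056704.

[4] K. Böröczky, Über stabile Kreis- und Kugelsysteme, *Ann. Univ. Sci. Budapest. Eötvös Sect. Math.* 7 (1964) 79–82.

[5] M. H. A. Davis, Piecewise-deterministic Markov processes: a general class of non-diffusion stochastic models, *J. Roy. Statist. Soc. Ser. B* 46 (1984) 353–388.

[6] R. C. Dennis, E. I. Corwin, Dionysian hard sphere packings are mechanically stable at vanishingly low densities, *Phys. Rev. Lett.* 128 (2022) 018002.

[7] P. Diaconis, The Markov chain Monte Carlo revolution, *Bull. Amer. Math. Soc.* 46 (2009) 179–205.

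[8] P. Diaconis, G. Lebeau, L. Michel, Geometric analysis for the Metropolis algorithm on Lipschitz domains, *Invent. Math.* 185 (2011) 239–281.

[9] P. Diaconis, L. Saloff-Coste, Comparison theorems for reversible Markov chains, *Ann. Appl. Probab.* 3 (1993) 696–730.

[10] P. Gwiżdż, M. Tyran-Kamińska, Densities for piecewise deterministic Markov processes with boundary, *J. Math. Anal. Appl.* 479 (2019) 384–425.

[11] T. P. Hayes, C. Moore, Lower bounds on the critical density in the hard disk model via optimized metrics, arXiv:1407.1930.

[12] P. Höllmer, N. Noirault, B. Li, A. C. Maggs, W. Krauth, Sparse hard-disk packings and local Markov chains, *J. Stat. Phys.* 187 (2022) 31.

[13] M. Kahle, Sparse locally-jammed disk packings, *Ann. Comb.* 16 (2012) 773–780.

[14] R. Kannan, M. W. Mahoney, R. Montenegro, Rapid mixing of several Markov chains for a hard-core model, in: *Algorithms and Computation*, Lecture Notes in Comput. Sci. 2906, Springer, 2003, 663–675.

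[15] J. Lu, L. Wang, On explicit $L^2$-convergence rate estimate for piecewise deterministic Markov processes in MCMC algorithms, *Ann. Appl. Probab.* 32 (2022) 1333–1361.

[16] N. Metropolis, A. W. Rosenbluth, M. N. Rosenbluth, A. H. Teller, E. Teller, Equation of state calculations by fast computing machines, *J. Chem. Phys.* 21 (1953) 1087–1092.

[17] A. Monemvassitis, A. Guillin, M. Michel, PDMP characterisation of event-chain Monte Carlo algorithms for particle systems, *J. Stat. Phys.* 190 (2023) 66.

[18] H. Osada, Positivity of the self-diffusion matrix of interacting Brownian particles with hard core, *Probab. Theory Related Fields* 112 (1998) 53–90.

[19] K. Pichór, R. Rudnicki, Continuous Markov semigroups and stability of transport equations, *J. Math. Anal. Appl.* 249 (2000) 668–685.

[20] T. Richthammer, Translation-invariance of two-dimensional Gibbsian point processes, *Comm. Math. Phys.* 274 (2007) 81–122.

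[21] M. Röckner, F.-Y. Wang, Weak Poincaré inequalities and $L^2$-convergence rates of Markov semigroups, *J. Funct. Anal.* 185 (2001) 564–603.

[22] N. Simányi, Singularities and non-hyperbolic manifolds do not coincide, *Nonlinearity* 26 (2013) 1703–1717.
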